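\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\be}{\mathbf e}

\title[Improving Pearson's bound]{Improving Pearson's (1979) bound:\\ the noncommutative Cayley--Hamilton theorem needs degree $n^{2.29}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S50; Secondary 15A24, 16R50, 05D40}
\keywords{Cayley--Hamilton theorem, Par\'e--Schelter theorem, Schelter integrality, generic matrix, signed designs}

\begin{document}

\begin{abstract}
Par\'e and Schelter showed in 1978 that every $n\times n$ matrix over an arbitrary ring satisfies a monic polynomial, with coefficients from the ring, whose degree depends only on $n$. Let $k(n)$ be the least such degree. Pearson proved in 1979 that $k(n)\ge\pi(n)$, where $\pi(n)\le n^2$ is the length of a shortest sequence containing all permutations of $n$ symbols, and equality holds for $n\le3$. We show that equality fails for all large $n$, and that no quadratic upper bound exists: $k(n)\ge n^{2.29}$ for large $n$, in every characteristic. To our knowledge this is the first improvement of Pearson's bound. The proof combines the linear equations for the coefficients of a monic polynomial by means of signed weights on words, which imitate a long word without repeated letters over a small alphabet. We also show that, over any field, the least degree is supermultiplicative in $n$, so that it has a well-defined (possibly infinite) growth exponent.
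\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rings are associative and have an identity, and $K$ is a nonzero commutative ring. Let $R$ be a $K$-algebra, identify $r\in R$ with the scalar matrix $rI$, and let $A\in M_n(R)$. A \emph{monomial of degree $j$} in $A$ is a product $r_0Ar_1A\cdots Ar_j$ with all $r_i\in R$. The matrix $A$ is \emph{integral of degree $m$} if $A^m$ is a sum of monomials of degree less than $m$. Let $k_K(n)$ be the least $m$ such that every $n\times n$ matrix over every $K$-algebra is integral of degree $m$. Put $k(n):=k_{\mathbb Z}(n)$, so that $k(n)\ge k_K(n)$ for all $K$.

The number $k(n)$ is finite by a theorem of Par\'e and Schelter \cite{PS78}. Pearson \cite{Pe79} found a lower bound of order $n^2$, which is exact in the cases where $k(n)$ is known. To our knowledge it has been open whether his bound is always exact, and even whether $k(n)=O(n^2)$. We answer both questions in the negative. Throughout,
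\[
\gamma:=\log_46=1.2924\ldots .
\]

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\begin{center}
\begin{tabular}{|>{\raggedright\arraybackslash}p{0.46\textwidth}|>{\raggedright\arraybackslash}p{0.43\textwidth}|}
\hline
\textbf{This paper} & \textbf{Earlier work}\\
\hline
$k_K(n)\ge c\,n^{1+\gamma}/(\ln n)^\gamma$ with an absolute $c>0$ (Theorem~\ref{thm:A}) &
$k(n)\ge\pi(n)$, where $\pi(n)\le n^2$ (Pearson 1979 \cite{Pe79})\\
\hline
$k_K(n)>\pi(n)$ for all $n\ge10^{14}$ (Corollary~\ref{cor:pearson}) &
$k(n)=\pi(n)$ for $n\le3$ \cite{Ro78,Pe79,Pe82}\\
\hline
over a field, $\lim\ln k_K(n)/\ln n$ exists and is at least $1+\gamma$ (Theorem~\ref{thm:B}) &
$\liminf\ln k(n)/\ln n\ge2$ (\cite{Pe79} with \cite{KK76})\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{The Par\'e--Schelter theorem}\label{subsec:PS}
Over a commutative ring, the Cayley--Hamilton theorem makes every $n\times n$ matrix integral of degree $n$. For noncommuting entries one has to allow coefficients between the factors $A$, and the degree goes up. For example, if $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then
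\[
(A-a)(A-d)(A-a)=(A-a)\,cb-c\,(A-a)\,b+cb\,(A-a),
\]
as one checks entry by entry. Cubic identities of this kind were studied by Robson \cite{Ro78}. The argument of \cite{PS78} works for all $n$ and gives a degree that is doubly exponential in $n$. See \cite{SSW} for this and for the identities of smaller degree that hold over special classes of rings.

\subsection{Bounds and known values}\label{subsec:bounds}
Let $\pi(n)$ be the least length of a sequence with entries in $\{1,\dots,n\}$ that contains each permutation of $1,\dots,n$ as a subsequence. Pearson's theorem \cite{Pe79} states that $k(n)\ge\pi(n)$. Repeating $1,\dots,n$ a total of $n$ times shows that $\pi(n)\le n^2$, and Kleitman and Kwiatkowski \cite{KK76} proved that $\pi(n)=n^2-o(n^2)$. The first values are $\pi(1)=1$, $\pi(2)=3$ and $\pi(3)=7$. They are attained by $k(n)$: for $n=2$ by Robson's cubics, and for $n=3$ by polynomials of degree $7$ constructed by Pearson \cite{Pe82}. The only fact from this subsection that we use is $\pi(n)\le n^2$.

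\subsection{Results}
\begin{mainthm}\label{thm:A}
For every nonzero commutative ring $K$ and every $n\ge2$,
\[
k_K(n)\ \ge\ \frac n2\Bigl(\frac{n}{19\ln n}\Bigr)^{\gamma}.
\]
In particular, $k_K(n)\ge n^{2.29}$ for all sufficiently large $n$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $K$ be a field. Then $k_K(n_1n_2)\ge k_K(n_1)\,k_K(n_2)$ for all $n_1,n_2\ge1$, and
\[
\lim_{n\to\infty}\frac{\ln k_K(n)}{\ln n}=\sup_{n\ge2}\frac{\ln k_K(n)}{\ln n}\in[1+\gamma,\infty].
\]
\end{mainthm}

We do not determine this exponent. In particular, we do not decide whether $k(n)$ is bounded by a polynomial in $n$. Theorem~\ref{thm:A} does decide the question of the sharpness of Pearson's bound.

\begin{corollary}\label{cor:pearson}
We have $k_K(n)/n^2\to\infty$, and $k_K(n)>n^2\ge\pi(n)$ for every $n\ge10^{14}$.
\end{corollary}

\begin{proof}
Put $s=\ln n$. By Theorem~\ref{thm:A},
\[
\ln\bigl(k_K(n)/n^2\bigr)\ge g(s):=(\gamma-1)s-\gamma\ln(19s)-\ln2 .
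\]
The function $g$ increases for $s\ge5$ and tends to infinity. Moreover $g(32)>9.35-8.29-0.70>0$ and $\ln10^{14}>32$.
\end{proof}

\subsection{Outline of the proofs}\label{subsec:outline}
An entry of a product of matrices is a sum over walks, as in Straubing's proof of the Cayley--Hamilton theorem \cite{St83}. So a monic polynomial satisfied by the generic matrix is a solution of a system of linear equations, one for each sequence of arrows and each pair of end vertices (Lemma~\ref{lem:equations}). We show that the system is inconsistent when the degree is small.

\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=2pt]
\item \emph{Diagonal coefficients.} Suppose that a solution exists. After a normalization, it contains a word made of $L$ stretches of diagonal entries $a_{uu}$, each of length about $n/2$, with a single factor $A$ between consecutive stretches. Sequences of diagonal entries are also what the number $\pi(n)$ measures (Remark~\ref{rem:triangular}). We test the coefficient of this word against walks with $L$ vertices whose $i$-th vertex does not occur in the $i$-th stretch. If the walk never repeats a vertex, the corresponding equation has a single term, a contradiction. Such walks have $L\le n$, so they cannot give more than $n^2$.

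\item \emph{Signed designs.} A longer walk repeats vertices, and its equation has an extra term for each way of deleting closed subwalks. We take a signed sum of walks, of total weight $1$, in which all these terms cancel (Proposition~\ref{prop:criterion}). We call the weights a \emph{design}, after the similar dual objects used in lower bounds for Nullstellensatz proofs \cite{Bu98}. A random colouring, as in Erd\H os's argument for property~B \cite{Er63}, fits the design around the stretches at the cost of a factor $\ln n$ in the number of vertices.

\item \emph{Long designs.} There is a design of length $6$ on $4$ letters (Lemma~\ref{lem:base}), and designs can be multiplied (Lemma~\ref{lem:product}). This gives length about $(n/\ln n)^\gamma$ on about $n/\ln n$ letters, and Theorem~\ref{thm:A} follows.
\end{enumerate}

For Theorem~\ref{thm:B} we write a proof of inconsistency as a tensor and substitute one such tensor into another.

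\section{A criterion in terms of walks}\label{sec:criterion}

\subsection{Setting and the basic equations}\label{subsec:setting}
Write $[n]:=\{1,\dots,n\}$ and call its elements \emph{vertices}. An \emph{arrow} is a pair $e=(u,v)$ of vertices; it starts at $u$, ends at $v$, and is a \emph{loop} if $u=v$. A nonempty sequence of arrows is a \emph{walk from $u$ to $v$} if the first arrow starts at $u$, each later arrow starts where the previous one ends, and the last ends at $v$. The empty sequence is a walk from $u$ to $v$ exactly when $u=v$.

Let $\mathcal W_m$ be the set of words of length $m$ in a letter $t$ and $n^2$ letters $a_e=a_{uv}$. For a sequence $\be=(e_1,\dots,e_m)$ of arrows and $T\subseteq[m]$, let $\be^T\in\mathcal W_m$ be the word whose $s$-th letter is $t$ if $s\in T$, and $a_{e_s}$ otherwise. Let $\be|_T$ be the subsequence $(e_s)_{s\in T}$, in increasing order of $s$.

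\begin{lemma}[the walk equations]\label{lem:equations}
We have $k_K(n)\le m$ if and only if there is a function $c\colon\mathcal W_m\to K$ with $c(t^m)=1$ such that, for every sequence $\be$ of $m$ arrows and all vertices $u,v$,
\begin{equation}\label{eq:walk}
\sum_{\substack{T\subseteq[m]\\ \be|_T\text{ is a walk from $u$ to $v$}}}c(\be^T)=0 .
\end{equation}
In that case $c$ can be chosen so that, in addition,
\begin{equation}\label{eq:shift}
c(W\,t\,W')=-\sum_{u\in[n]}c(W\,a_{uu}\,W')
\end{equation}
for all words $W,W'$ of total length $m-1$.
\end{lemma}

\begin{proof}
Let $A=(a_{uv})$ be the generic matrix over the free algebra $K\langle a_{uv}\rangle$. For $p=\sum_{W\in\mathcal W_m}c(W)W$, let $p(A)$ be the matrix obtained by substituting $A$ for $t$. The coefficient of $a_{e_1}\cdots a_{e_m}$ in the $(u,v)$ entry of $p(A)$ is the left side of \eqref{eq:walk}. So the equations \eqref{eq:walk} say that $p(A)=0$.

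If $p(A)=0$ and $c(t^m)=1$, then specializing the $a_{uv}$ shows that every $n\times n$ matrix over a $K$-algebra is integral of degree $m$. Conversely, let $k_K(n)\le m$. Multiplying an identity by a power of $A$, we can write $A^m$ as a sum of monomials of degree less than $m$. Expand their coefficients into words in the $a_{uv}$, and keep the part that is homogeneous of degree $m$ in the $a_{uv}$. This gives $p$ with $p(A)=0$ and $c(t^m)=1$.

For the last assertion, let $\theta$ be the endomorphism of $K\langle t,a_{uv}\rangle$ given by
\[
\theta(t)=t-a_{11},\qquad\theta(a_{uu})=a_{uu}-a_{11},\qquad\theta(a_{uv})=a_{uv}\quad(u\ne v).
\]
Then $\theta(p)(A)$ is the value of $p$ at the matrix $A-a_{11}I$ and its entries, so it is zero. The coefficient of $t^m$ in $\theta(p)$ is still $1$. Let $\lambda$ be the linear form on the span of the letters that is $1$ on $t$ and on each $a_{uu}$, and $0$ on the other letters. It vanishes on the image under $\theta$ of every letter. Hence applying $\lambda$ to $\theta(p)$ in any one of the $m$ positions gives zero. This is \eqref{eq:shift} for the coefficients of $\theta(p)$.
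\end{proof}

\subsection{Designs}\label{subsec:designs}
Let $X$ be an alphabet of $q$ letters and let $L\ge1$. Given $\mu\colon X^L\to\mathbb Z$, a set $U\subseteq[L]$ and a map $y\colon U\to X$, put
\[
\mu[y]:=\sum_{x\in X^L,\ x|_U=y}\mu(x).
\]
We call $y$ a \emph{closed pattern} if $U$ is the union of a nonempty family of pairwise disjoint intervals $[i,j]$, each with $i<j$ and $y_i=y_j$. (Two of the intervals may be adjacent.) A \emph{$(q,L)$-design} is a function $\mu\colon X^L\to\mathbb Z$ such that
\[
\sum_{x\in X^L}\mu(x)=1\qquad\text{and}\qquad\mu[y]=0\ \text{ for every closed pattern }y.
\]

\begin{example}
A single word with distinct letters, with weight $1$, is a $(q,q)$-design. By the pigeonhole principle, a design with nonnegative weights has $L\le q$. Negative weights allow more. Give the words $1213$, $3212$ and $1212$ the weights $1$, $1$ and $-1$. The only closed patterns that occur are $121$ on $[1,3]$ and $212$ on $[2,4]$. Each occurs once with weight $1$ and once with weight $-1$, so this is a $(3,4)$-design.
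\end{example}

\subsection{The criterion}\label{subsec:criterion}
\begin{proposition}[designs give lower bounds]\label{prop:criterion}
If a $(q,L)$-design exists, then for every $n\ge1$,
\[
k_K(n)\ \ge\ L\,\bigl(n-\lfloor q\ln(qL)\rfloor\bigr).
\]
\end{proposition}

\begin{proof}
Let $\mu\colon X^L\to\mathbb Z$ be the design. Put $h:=n-\lfloor q\ln(qL)\rfloor-1$; we may assume that $h\ge0$. Let $m:=Lh+L-1$. We must show that $k_K(n)>m$. Suppose not, and take $c$ as in Lemma~\ref{lem:equations}, satisfying \eqref{eq:walk} and \eqref{eq:shift}.

Divide the positions $1,\dots,m$, from left to right, into
\[
\text{window }1,\ \text{step }1,\ \text{window }2,\ \dots,\ \text{step }L-1,\ \text{window }L,
\]
where each window consists of $h$ consecutive positions and each step is a single position.

\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=3pt]
\item \emph{A word with nonzero coefficient.} Let $w$ assign a vertex $w_s$ to each position $s$ that lies in a window. Let $W_w\in\mathcal W_m$ have the letter $a_{w_sw_s}$ at each such position $s$, and the letter $t$ at each step. Applying \eqref{eq:shift} at all $Lh$ window positions gives
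\[
1=c(t^m)=(-1)^{Lh}\sum_wc(W_w).
\]
So we can fix $w$ with $c(W_w)\ne0$. Let $P_i$ be the set of vertices $w_s$ with $s$ in window $i$. Then $|P_i|\le h$.

\item \emph{Colouring the vertices.} There is a map $f\colon[n]\to X$ that sends each of the $L$ sets $[n]\setminus P_i$ onto $X$. Indeed, choose $f$ uniformly at random. The probability that a given letter is missed on a given set $[n]\setminus P_i$ is at most
\[
(1-1/q)^{n-h}\le e^{-(n-h)/q}<\frac1{qL},
\]
because $n-h>q\ln(qL)$, and there are $qL$ such events. For $i\in[L]$ and $\xi\in X$, choose a vertex $\varphi_i(\xi)$ with
\begin{equation}\label{eq:lift}
\varphi_i(\xi)\notin P_i\qquad\text{and}\qquad f(\varphi_i(\xi))=\xi .
\end{equation}

\item \emph{The equations to be combined.} For $x\in X^L$ put $v_i:=\varphi_i(x_i)$. Let $\be(x)$ be the sequence with the loop $(w_s,w_s)$ at each window position $s$, and the arrow $(v_i,v_{i+1})$ at step $i$. Say that $T\subseteq[m]$ is \emph{admissible for $x$} if $\be(x)|_T$ is a walk from $v_1$ to $v_L$. Multiply equation \eqref{eq:walk} for $(\be(x),v_1,v_L)$ by $\mu(x)$ and add over $x$. We obtain
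\begin{equation}\label{eq:sum}
\sum_{T\subseteq[m]}\Sigma_T=0,\qquad\text{where}\quad
\Sigma_T:=\sum_{x:\ T\text{ admissible for }x}\mu(x)\,c\bigl(\be(x)^T\bigr).
\end{equation}

\item \emph{The admissible sets.} Fix $T$, and split the steps that are not in $T$ into maximal runs of consecutive steps. To the run of the steps $i,\dots,j-1$ attach the interval $[i,j]\subseteq[L]$. By maximality these intervals are pairwise disjoint, and each has $i<j$. Let $U$ be their union. We claim that $T$ is admissible for $x$ if and only if both of the following hold:
\begin{enumerate}[label=(\alph*)]
\item $v_i=v_j$ for each of the intervals $[i,j]$;
\item each window position $s\in T$ lies in a window $l$ with $l$ in one of the intervals $[i,j]$, and $w_s=v_i$ for that interval.
\end{enumerate}
To see this, note that loops do not change the current vertex of a walk. So the steps in $T$ must by themselves form a walk from $v_1$ to $v_L$, and this is condition~(a). Given (a), that walk is at $v_i$ during the windows $i,\dots,j$ for each interval $[i,j]$, and it is at $v_l$ during window $l$ for each $l\notin U$. A loop can be inserted exactly when it is based at the current vertex. For $l\notin U$ this never happens, since $v_l\notin P_l$ by \eqref{eq:lift}. This gives~(b) and proves the claim.

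\item \emph{Sets that contain every step.} Here $U$ is empty. By (b), the only admissible set of this kind is the set $T_0$ of all steps. It is admissible for every $x$, and $\be(x)^{T_0}=W_w$. Hence the total contribution of these sets to \eqref{eq:sum} is
\[
\sum_x\mu(x)\,c(W_w)=c(W_w).
\]

\item \emph{Sets that omit a step.} Here $U$ is nonempty. Conditions (a) and (b) depend only on $y:=x|_U$. The word $\be(x)^T$ also depends only on $y$: the arrows at window positions are fixed, and a step $l\notin T$ has both $l$ and $l+1$ in $U$. Therefore $\Sigma_T$ is a $K$-linear combination of the integers $\mu[y]$, taken over maps $y\colon U\to X$ that satisfy (a) and (b). Applying $f$ to (a) and using \eqref{eq:lift} gives $y_i=y_j$ for each interval $[i,j]$. So every such $y$ is a closed pattern, and $\Sigma_T=0$.
\end{enumerate}
By steps (5) and (6), equation \eqref{eq:sum} reads $c(W_w)=0$. This contradicts step~(1).
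\end{proof}

\begin{remark}[triangular matrices]\label{rem:triangular}
If $u_1,\dots,u_m$ contains every permutation of $[n]$ as a subsequence, then $(A-a_{u_1u_1})\cdots(A-a_{u_mu_m})=0$ for every matrix $A$ that becomes upper triangular after a permutation of the indices. Indeed, take $A$ upper triangular and act on row vectors. Every factor preserves the vanishing of the first $u-1$ coordinates, and $A-a_{uu}$ then makes the $u$-th coordinate vanish as well. So such matrices cannot give a better bound than $\pi(n)$. An improvement has to use closed walks other than loops, as a design with $L>q$ does.
\end{remark}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\begin{lemma}[six positions, four letters]\label{lem:base}
There is a $(4,6)$-design.
\end{lemma}

\begin{proof}
Give the five words in the table the weights shown, and give all other words weight zero.
\[
\begin{array}{c|r|ccc}
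\text{word}&\text{weight}&[1,4]&[2,5]&[3,6]\\ \hline
123124&+1&1231&2312&\cdot\\
243143&+1&\cdot&4314&3143\\
143123&+1&1431&\cdot&3123\\
123123&-1&1231&2312&3123\\
143143&-1&1431&4314&3143
\end{array}
\]
The weights add up to $1$. In each of these words, equal letters occur only at distance $3$. Any two of the intervals $[1,4]$, $[2,5]$, $[3,6]$ meet, so a closed pattern that occurs in one of the words consists of a single one of these intervals. The last three columns list all such occurrences. Within each column, every entry appears once with weight $+1$ and once with weight $-1$.
\end{proof}

\begin{lemma}[products of designs]\label{lem:product}
If there are a $(q,L)$-design and a $(q',L')$-design, then there is a $(qq',LL')$-design.
\end{lemma}

\begin{proof}
Let the designs be $\mu\colon X^L\to\mathbb Z$ and $\nu\colon Y^{L'}\to\mathbb Z$. Divide $[LL']$ into $L$ consecutive blocks of $L'$ positions. Given $x\in X^L$ and $y^1,\dots,y^L\in Y^{L'}$, form the word over $X\times Y$ that has the letter $(x_i,y^i_s)$ at the $s$-th position of block $i$. Give it the weight
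\[
\mu(x)\,\nu(y^1)\cdots\nu(y^L),
\]
and give weight zero to the words not of this form. Call the resulting function $\rho$. Its total weight is $1$.

Let $z\colon U\to X\times Y$ be a closed pattern, and fix its family of intervals. If the first coordinate of $z$ takes two different values within one block, then $\rho[z]=0$. Otherwise, let $\bar U\subseteq[L]$ be the set of blocks that meet $U$, and let $\bar z\colon\bar U\to X$ record the first coordinates. For $i\in\bar U$, let $z^i$ record the second coordinates on the part of $U$ that lies in block $i$. Summing over the unprescribed letters gives
\begin{equation}\label{eq:factor}
\rho[z]=\mu[\bar z]\prod_{i\in\bar U}\nu[z^i].
\end{equation}
Call an interval of the family \emph{long} if it meets more than one block.

Suppose first that some block $i\in\bar U$ meets no long interval. Then the part of $U$ in that block is a union of whole intervals of the family. So $z^i$ is a closed pattern, and $\nu[z^i]=0$.

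Suppose next that every block in $\bar U$ meets a long interval. The blocks that meet a given long interval form an interval $[i,j]\subseteq[L]$ with $i<j$ and $\bar z_i=\bar z_j$, and $\bar U$ is the union of these intervals. Since the long intervals are disjoint, two of the intervals $[i,j]$ can intersect only when the right end of one is the left end of the other. Merge all the intervals that intersect in this way. The merged intervals are pairwise disjoint, and $\bar z$ still takes equal values at the two ends of each. So $\bar z$ is a closed pattern, and $\mu[\bar z]=0$.

In both cases \eqref{eq:factor} gives $\rho[z]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemmas~\ref{lem:base} and~\ref{lem:product} there is a $(4^j,6^j)$-design for each $j\ge1$. Proposition~\ref{prop:criterion} therefore gives
\begin{equation}\label{eq:main}
k_K(n)\ \ge\ 6^j\bigl(n-j\,4^j\ln24\bigr)\qquad(n,j\ge1).
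\end{equation}
Let $n\ge26$. Since $8\ln24<26$, there is a largest $j\ge1$ with $2j\,4^j\ln24\le n$. For this $j$, \eqref{eq:main} gives $k_K(n)\ge6^jn/2$. Also $4^{j+1}\le n$, so $j+1\le\ln n/\ln4$. By the maximality of $j$,
\[
n<2(j+1)\,4^{j+1}\ln24\le\frac{8\ln24}{\ln4}\,4^j\ln n<19\cdot4^j\ln n .
\]
Hence $6^j=(4^j)^\gamma>(n/(19\ln n))^\gamma$, which proves the inequality for $n\ge26$.

For $2\le n\le25$ we have $n<19\ln n$, so it is enough that $k_K(n)\ge n$. This is Proposition~\ref{prop:criterion} for a $(1,1)$-design. The last assertion of the theorem holds because $1+\gamma>2.29$.
\end{proof}

\begin{remark}[other designs]
The same argument turns any $(q,L)$-design with $q\ge2$ into the bound $k_K(n)\ge n^{1+\log_qL-o(1)}$. The three-word design of Subsection~\ref{subsec:designs} already gives the exponent $1+\log_34>2.26$. We do not know the greatest length of a design on $q$ letters. If it grows faster than every power of $q$, then $k_K(n)$ grows faster than every power of $n$.
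\end{remark}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

In this section $K$ is a field.

\subsection{Certificates}
Let $F=\sum F_0\otimes F_1\otimes\dots\otimes F_m$ be an element of $M_n(K)^{\otimes(m+1)}$, with the summation index suppressed. For $T\subseteq[m]$ define
\[
F\langle T\rangle:=\sum\tr\Bigl(F_0\prod_{s\in T}F_s\Bigr)\bigotimes_{s\in[m]\setminus T}F_s\ \in\ M_n(K)^{\otimes(m-|T|)},
\]
where both products are taken in increasing order of $s$. Call $F$ a \emph{certificate of length $m$} if $F\langle[m]\rangle=1$ and $F\langle T\rangle=0$ for every proper subset $T$ of $[m]$.

\begin{lemma}[duality]\label{lem:dual}
We have $k_K(n)>m$ if and only if $M_n(K)$ has a certificate of length $m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:equations} and linear algebra, $k_K(n)>m$ if and only if some linear combination of the equations \eqref{eq:walk} is the equation $c(t^m)=0$. Let $E_e=E_{uv}$ be the matrix units. To the combination with coefficients $\lambda(\be,u,v)$ attach the tensor
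\[
F=\sum_{\be,u,v}\lambda(\be,u,v)\,E_{vu}\otimes E_{e_1}\otimes\dots\otimes E_{e_m}.
\]
Every tensor arises in this way. The trace of $E_{vu}\prod_{s\in T}E_{e_s}$ is $1$ if $\be|_T$ is a walk from $u$ to $v$, and $0$ otherwise. Hence the coordinates of $F\langle T\rangle$ are the coefficients, in the combination, of the unknowns $c(W)$ for the words $W$ that have the letter $t$ exactly at the positions in $T$. So the combination is $c(t^m)=0$ exactly when $F$ is a certificate.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $L:=k_K(n_1)$ and $h:=k_K(n_2)-1$. By Lemma~\ref{lem:dual} there are certificates
\[
G=\sum G_0\otimes\dots\otimes G_{L-1}\quad\text{for }M_{n_1}(K),\qquad
H=\sum\xi\eta\otimes H_1\otimes\dots\otimes H_h\quad\text{for }M_{n_2}(K).
\]
Here we have expanded the first factor of $H$ into products of a column $\xi$ and a row $\eta$. Take $L$ copies of the sum for $H$, with independent summation indices, and distinguish them by superscripts.

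Divide $m:=Lh+L-1$ positions into $L$ windows and $L-1$ steps, as in the proof of Proposition~\ref{prop:criterion}. Define a tensor $F$ for $M_{n_1}(K)\otimes M_{n_2}(K)=M_{n_1n_2}(K)$ by summing, over all the indices, the pure tensors with the following factors:
\begin{itemize}
\item $G_0\otimes\xi^{(L)}\eta^{(1)}$ in position $0$;
\item $I\otimes H^{(i)}_s$ in the $s$-th position of window $i$;
\item $G_i\otimes\xi^{(i)}\eta^{(i+1)}$ at step $i$.
\end{itemize}
Let $T\subseteq[m]$. Let $T'\subseteq[L-1]$ record the steps in $T$, and let $T_i\subseteq[h]$ record the positions of window $i$ in $T$. The trace of a Kronecker product is the product of the traces, and the index of $G$ is independent of the other indices. So, after the tensor factors are reordered, $F\langle T\rangle$ has $G\langle T'\rangle$ as a tensor factor. It therefore vanishes unless $T'=[L-1]$.

If $T'=[L-1]$, then $G\langle T'\rangle=1$, and the trace on the $M_{n_2}(K)$ side is
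\[
\prod_{i=1}^L\ \eta^{(i)}\Bigl(\prod_{s\in T_i}H^{(i)}_s\Bigr)\xi^{(i)} .
\]
Thus $F\langle T\rangle$ equals $H\langle T_1\rangle\otimes\dots\otimes H\langle T_L\rangle$, apart from tensor factors equal to $I$. This is $1$ if $T=[m]$ and $0$ otherwise. So $F$ is a certificate, and Lemma~\ref{lem:dual} gives
\[
k_K(n_1n_2)\ge m+1=k_K(n_1)\,k_K(n_2).
\]

Finally, $k_K(n)\le k_K(n+1)$, because an identity for the block matrix $A\oplus0$ restricts to one for $A$. So for fixed $n_0\ge2$ and every $n\ge1$ we have $k_K(n)\ge k_K(n_0)^{\lfloor\ln n/\ln n_0\rfloor}$. It follows that
\[
\liminf_{n\to\infty}\frac{\ln k_K(n)}{\ln n}\ge\frac{\ln k_K(n_0)}{\ln n_0}.
\]
As $n_0$ is arbitrary, the limit exists and equals the supremum. It is at least $1+\gamma$ by Theorem~\ref{thm:A}.
\end{proof}

\end{document}
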